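\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Dl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{\large\bf THE LEAST HYPERBOLIC VOLUME OF A KNOT\\[2mm]
WITH GIVEN ALEXANDER POLYNOMIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine the order of the hyperbolic volume needed to realize an
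Alexander polynomial by a knot. For degree $d$ and coefficients bounded by
$H$, both the worst and the typical polynomial need volume
$d\log(2H)/\log(2dH)$, up to constant factors independent of $d$ and $H$.
In particular no fixed volume suffices, which answers a question of
Stoimenow. A generic polynomial of degree $d\ge2$ needs volume above
$1.01\,d$, while $7.33\,(d+5\sqrt d)$ always suffices, even for knots of
unknotting number one and genus $d$ that are fibered if the polynomial is
monic. The previous upper bound was about $40.6\,d$.

\section{Introduction}

The Alexander polynomial does not bound the volume of a hyperbolic knot from
above. This follows from constructions of Kalfagianni \cite{Ka}, Silver and
Whitten \cite{SW} and Friedl \cite{Fr}. In the other direction, one can ask
for the least volume $v(\Dl)$ of a hyperbolic knot with polynomial $\Dl$.
Stoimenow \cite[Theorem 3.1]{St} proved $v(\Dl)\le10V_0(4d-3)$ for
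polynomials of degree $d\ge2$, where $V_0\approx1.0149$ is the volume of the
regular ideal tetrahedron. He asked whether a bound independent of $d$ exists
\cite[Question 9.2]{St}. We know of no later improvement of his estimate, and
of no answer to his question.

In this paper we find the order of growth of $v$. First we lower the upper
bound to $2V_8(d+5\sqrt d)$, where $V_8\approx3.6639$ is the volume of the
regular ideal octahedron (Theorem \ref{upper}). The knots still have
unknotting number one and genus $d$, and are fibered for monic $\Dl$. Then we
show that $v(\Dl)>V_0\,d$ unless the coefficients of $\Dl$ lie on a certain
algebraic hypersurface (Theorem \ref{lower} and Corollary \ref{generic}). So
the answer to Stoimenow's question is negative, and linear growth is optimal.
The same holds for the twist number (Corollary \ref{twist}).

The hypersurface is not explicit, and this lower bound says nothing about
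polynomials with small coefficients. These indeed behave differently. With
coefficients bounded by $H$, the correct order is $d\log(2H)/\log(2dH)$, for
all $d$ and $H$ simultaneously (Theorem \ref{height}). Thus it is $d/\log d$
for fixed $H$, and it becomes linear once $H$ reaches a fixed positive power
of $d$. We do not determine the optimal constant in the linear bound; see
\S\ref{questions}.

The constructions use the surgery description of the Alexander polynomial due
to Levine \cite{Le}, Agol's volume formula for paths of pants decompositions
\cite{Ag1}, and a block decomposition that Lupanov \cite{Lu} introduced for
circuits. The lower bounds combine the J\o rgensen--Thurston theory with
Reidemeister torsion at a root of unity.

\section{Some preliminaries}

\subsection{Alexander polynomials}

\begin{definition}
A polynomial $\Dl=a_0+\sum_{i=1}^d a_i(t^i+t^{-i})$ with $a_i\in\Z$ is
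\emph{admissible} if $\Dl(1)=1$. If $a_d\ne0$, it has \emph{degree} $d$, and it
is \emph{monic} if $a_d=\pm1$. We identify the admissible polynomials of degree
at most $d$ with the points $(a_1,\dots,a_d)\in\Z^d$.
\end{definition}

These are the normalized Alexander polynomials $\Dl_K$ of knots $K\subset S^3$.
Each belongs to some hyperbolic knot \cite[Theorem 3.1 and Example 3.1]{St}, so
$v(\Dl)$ is defined. We write $g(K)$ for the genus and $u(K)$ for the unknotting
number, and recall that $\deg\Dl_K\le g(K)$.

For $f\in\Z[t^{\pm1}]$ put $\bar f(t)=f(t^{-1})$ and $|f|^2=f\bar f$. An
admissible polynomial of degree $d\ge1$ can be written uniquely as
\begin{equation}\label{P}
\Dl=1+|1-t|^2P,\qquad P=\bar P\in\Z[t^{\pm1}],
\end{equation}
where $P$ has degree $d-1$ and leading coefficient $-a_d$.

\subsection{Volume}

All 3-manifolds are connected and orientable. If $M$ is compact and bounded by
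tori, $\vol(M)$ means $V_0$ times its simplicial volume, and $\vol(K)$ refers
to the exterior of $K$. This is the hyperbolic volume when $M$ is hyperbolic.
It is additive under cutting along incompressible tori and does not increase
under Dehn filling \cite[\S6.5]{Th}, \cite{So}. It is at most $V_0$ times the
number of tetrahedra in a triangulation.

We use the following three results on hyperbolic manifolds of finite volume.
Cusps are truncated, and a Dehn filling may leave any of the boundary tori
unfilled.

\begin{theorem}\label{JT}\mbox{}
\begin{enumerate}
\item (J\o rgensen--Thurston \cite[\S5.12]{Th}, \cite[Chapter E]{BP}) For each
$V$ there are finitely many hyperbolic manifolds of volume at most $V$ whose
Dehn fillings include all hyperbolic manifolds of volume at most $V$.
\item (J\o rgensen--Thurston; see \cite{KR}) There is a constant $\kappa$ such
that every hyperbolic $M$ is a Dehn filling of a manifold that is bounded by
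tori and triangulated by at most $\kappa\vol(M)$ tetrahedra.
\item (Adams \cite{Ad}) A hyperbolic manifold with $n$ cusps has volume at
least $nV_0$.
\end{enumerate}
\end{theorem}

An \emph{$A$-move} on a pants decomposition of a punctured sphere replaces one
curve by a curve that meets it twice and misses the others. Let $a,b$ be two
such curves on the four-punctured sphere $S$. The manifold
$(S\times[0,1])\setminus(a\times\{0\}\cup b\times\{1\})$ is an
\emph{$A$-region}. Its boundary consists of four thrice-punctured spheres.

\begin{theorem}[{Agol \cite[\S2]{Ag1}}]\label{pants}
An $A$-region has a hyperbolic structure of volume $2V_8$ with totally geodesic
boundary. A manifold obtained by gluing the boundary surfaces of $N$ such
regions in pairs is hyperbolic of volume $2V_8N$.

Consider a bundle over the circle whose fiber is a punctured sphere. Suppose a
pants decomposition, carried once around the circle and changed on the way by
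$N$ $A$-moves, returns to itself, and that every curve is at some time
replaced. For each move, delete the curve it introduces from one of the fibers
in which that curve is present. Then the remaining manifold splits, along the
pants of the decompositions, into $N$ $A$-regions.
\end{theorem}

\subsection{Knots of unknotting number one}

Let $O$ be the unknot, $U=D^2\times\R/\Z$ its exterior, and $\theta$ the circle
coordinate of $U$. The disks $\theta=\text{const}$ are the \emph{levels}. Let
$\alpha$ be an arc meeting $O$ exactly in its ends. A \emph{framing} of
$\alpha$ is a narrow disk containing $\alpha$ that meets $O$ only in these two
points, transversally and with opposite signs. Framings differ by full twists.

The boundary $J$ of this disk is a band sum, along $\alpha$, of two oppositely
oriented meridians of $O$. Surgery on $J$ with coefficient $+1$ changes a
crossing of $O$. So it produces a knot $K(\alpha)$ with $u\le1$. Let $\wt J$ be
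a lift of $J$ to the cover $D^2\times\R$ of $U$, with deck transformation $t$.
By \cite{Le} (see also \cite[\S7.C]{Ro}),
\begin{equation}\label{levine}
\Dl_{K(\alpha)}=\sum_k\lk(\wt J,t^k\wt J)\,t^k,
\end{equation}
where the constant term is to be chosen so that the value at $1$ is $1$.

\begin{lemma}\label{twisting}
Let $D_i$ be finitely many disjoint disks in the interior of $U$, transverse to
$\alpha$. Choose lifts, and put $f_i=\sum_k(\wt\alpha\cdot t^k\wt D_i)\,t^k$.
If $\alpha'$ arises from the framed arc $\alpha$ by $n_i$ right-handed full
twists along each $D_i$, then
\[
\Dl_{K(\alpha')}=\Dl_{K(\alpha)}+|1-t|^2\sum_i n_i|f_i|^2 .
\]
\end{lemma}

\begin{proof}
The curve $\wt J$ runs forward along one lift of $\alpha$, passes over a
meridian of $O$, and returns along an adjacent lift. Hence
$\sum_k\lk(\wt J,t^k\partial\wt D_i)\,t^k=\pm t^a(1-t)f_i$ for some $a$. The
twists lift to twists along all the disjoint disks $t^k\wt D_i$. A full twist
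along a disk with boundary $C$ adds $\lk(A,C)\lk(B,C)$ to $\lk(A,B)$. So
\eqref{levine} gives the formula apart from the constant term, and both sides
equal $1$ at $t=1$.
\end{proof}

The next lemma saves us from checking hyperbolicity in the constructions.

\begin{lemma}\label{hyp}
Suppose $u(K)\le1$, and $\Dl_K$ is neither $1$ nor the trefoil polynomial. Then
there is a hyperbolic knot $K'$ with $\Dl_{K'}=\Dl_K$, $u(K')=1$,
$g(K')\le g(K)$ and $\vol(K')\le\vol(K)$. If $K$ is fibered, then $K$ itself is
hyperbolic.
\end{lemma}

\begin{proof}
Suppose $K$ lies in a knotted solid torus $W$ whose boundary is essential in
the exterior of $K$. Scharlemann and Thompson showed that an unknotting
crossing change can be made disjoint from $\partial W$, and so inside $W$
(\cite{ST}; see \cite[\S1]{GL} for this formulation). An unknot in a knotted
solid torus lies in a ball there. Hence $K$ has winding number $0$ in $W$. The
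commutator subgroup of the group of $K$ then contains
$\pi_1(\partial W)=\Z^2$, so it is not free, and $K$ is not fibered.

Re-embed $W$ as an unknotted solid torus, preserving the longitude, and let
$K_1$ be the image of $K$. The same crossing change unknots $K_1$. The
satellite formulas of Seifert and Schubert \cite{BZ} give $\Dl_{K_1}=\Dl_K$ and
$g(K_1)\le g(K)$. The exterior of $K_1$ is a Dehn filling of the exterior of
$K$ in $W$, so $\vol(K_1)\le\vol(K)$. Finally, the group of $K_1$ is a proper
quotient of the group of $K$, obtained by abelianizing the group of the
companion.

Repeat this as long as possible. A knot group maps onto only finitely many knot
groups \cite{AL}, and knot groups are Hopfian, so the process stops. The last
knot is nontrivial and not a satellite. It is not a torus knot, because the
only torus knots with $u=1$ are the trefoils \cite{KM}. By Thurston's
hyperbolization theorem it is hyperbolic.
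\end{proof}

\section{Small volume knots}

\begin{theorem}\label{upper}
Let $\Dl$ be an admissible polynomial of degree $d\ge1$, other than the trefoil
polynomial. Then there is a knot $K$ with the following properties.
\begin{enumerate}
\item $\Dl_K=\Dl$, $u(K)=1$ and $g(K)=d$.
\item If $\Dl$ is monic, then $K$ is fibered.
\item $K$ is hyperbolic, and $\vol(K)<2V_8(d+5\sqrt d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound is smaller than $10V_0(4d-3)$ for all $d\ge3$. For $d=2$ the proof
gives $8V_8$, which is also smaller. Stoimenow's knots are in addition
arborescent and have canonical genus $d$. We claim neither property.
\end{remark}

Realization with unknotting number one goes back to Kondo \cite{Ko} and Sakai
\cite{Sa}; for fibered knots see Morton \cite{Mo}. The saving in volume comes
from using only about $2\sqrt d$ strands, whose positions form a difference
basis for $\{1,\dots,d-1\}$. All the twisting circles then fit into one path of
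pants decompositions, at the cost of about one move each.

We first explain how genus and fibering are controlled. Fix a small $\eps>0$.
Call $\alpha$ \emph{rising of length $d$} if it consists of an arc $\beta_0$ in
the level $-\eps$, a middle part along which $\theta$ increases from $-\eps$ to
$d-1+\eps$, and an arc $\beta_1$ in the level $\eps$. The middle part meets the
slab $|\theta|\le\eps$ in a braid with $d$ strands. Choose a product structure
on the slab that makes these strands vertical. The projections of $\beta_0$ and
$\beta_1$ to the level $0$ are the \emph{shadows} of $\alpha$.

\begin{lemma}\label{rising}
Let $\alpha$ be rising of length $d$, with any framing. Then
$g(K(\alpha))\le d$. If the shadows are disjoint, then
$\deg\Dl_{K(\alpha)}<d$. If they meet in a single transverse crossing, then
$K(\alpha)$ is fibered.
\end{lemma}

\begin{proof}
Take the two meridians in $J$ to be vertical circles near $\partial U$. Take
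the band vertical along $\beta_0$ and $\beta_1$, and transverse to the levels
along the middle part. Starting at the upper edge of the band along $\beta_0$,
the curve $\wt J$ climbs the first meridian and then one edge of the middle
part. It turns at the lower edge of the band along $\beta_1$, and descends the
second meridian and the other edge of the middle part. So, after a small
perturbation, $\theta$ has on $\wt J$ one minimum, near $-\eps$, and one
maximum, near $d+\eps$. The minimum and maximum have vertical bridge disks,
which meet the level $0$ in arcs $\delta_0$ and $\delta_1$. These arcs are the
shadows, slightly shortened.

As the surgery is integral, the surgery solid torus is $D\times S^1$, where
$\partial D$ is identified with $\wt J$ and the circles $\{x\}\times S^1$,
$x\in\partial D$, are meridians of $J$. Extend $\theta$ from $\partial D$ to
$D$ so that its level sets are chords. Take a level $h$ that is transverse to
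$J$, remove a neighborhood of $J$, and add the annuli
$(\text{chord})\times S^1$ at all heights congruent to $h$ modulo $1$. This
gives a Seifert surface $F_h$ of $K(\alpha)$. The surface $F_{1/2}$ has genus
$d$, which proves the first claim, and $F_0$ has genus $d+1$.

If $\delta_0\cap\delta_1=\emptyset$, push the minimum of $J$ above the level
$0$ and the maximum below it. Then $\wt J$ lies in $0<\theta<d$, and
\eqref{levine} shows that the degree is less than $d$.

The surfaces $F_{1/2}$ and $F_0$ cut the exterior of $K(\alpha)$ into two
pieces. Each is $F_{1/2}\times[0,1]$ with a boundary parallel arc drilled out,
namely the arc of $J$ through the minimum or the maximum. (The half-disk of $D$
at this extremum, multiplied by $S^1$, only adds a collar.) So each piece is a
product with one 1-handle attached, and the bridge disk extends to the cocore
of the handle. The boundaries of the two cocores in $F_0$ consist of
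$\delta_0$, respectively $\delta_1$, and an arc across the annulus at height
$0$, respectively $d$. They meet exactly in $\delta_0\cap\delta_1$. If this is
one transverse point, the handles cancel, and $F_{1/2}$ is a fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For $d=1$ take the twist knots. They are fillings of the Whitehead link, of
volume $V_8$, and the monic case is the figure-eight knot. Let now $d\ge2$, and
put
\[
m=\lceil\sqrt{d-1}\,\rceil,\qquad m'=\lceil(d-1)/m\rceil,\qquad r=m+m' .
\]
Define $0=e_1<\dots<e_r=d-1$ by
\[
e_i=i-1\quad(1\le i\le m),\qquad e_{m+k}=\min(km,d-1)\quad(1\le k\le m').
\]
Every $\nu\in\{1,\dots,d-1\}$ equals $e_j-e_i$ for some $i\le m<j$. Choose one
such pair for each $\nu$. For $\nu=d-1$ it is $(1,r)$.

\smallskip
\emph{The arc.} Let $Z$ be the core of $U$. On the complement of the Hopf link
$O\cup Z$ use coordinates $(\rho,\theta,\psi)\in(0,\infty)\times(\R/\Z)^2$,
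where $\rho\to0$ at $O$ and $\psi$ is the angle around $Z$. The disks
$\psi=\text{const}$, bounded by $Z$, are the \emph{pages}. Take
$0<\eta\ll\eps\ll1/d$. In the cover $(0,\infty)\times\R^2$ consider the segments
\[
s_i=\{(i,\,e_i+h,\,i+h):|h|\le\eps\},\qquad 1\le i\le r,
\]
and join the top of each $s_i$ straight to the bottom of $s_{i+1}$. Along this
path $\theta$ and $\psi$ increase. So does $\rho$, except on the $s_i$, and
hence the path projects to an embedded arc. Let $\beta_0$ run radially from $O$
to the bottom of $s_1$. Let $\beta_1$ leave the top of $s_r$, increase $\psi$
by $\eta$, and then run radially to $O$. The union $\alpha$ is a rising arc of
length $d$. Give it any framing.

Near $\theta=\psi=0$ the middle part of $\alpha$ consists only of the $s_i$ and
their continuations. There we use $\rho$ and $x=\psi-\theta$ as coordinates,
both in the levels and in the pages. The strand $s_i$ sits at
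$(\rho,x)=(i,0)$, and the shadows are
\[
[0,1]\times\{0\}\qquad\text{and}\qquad
(\{r\}\times[0,\eta])\cup([0,r]\times\{\eta\}).
\]
They are disjoint. From here on, $[i,j]$ denotes the boundary of the
$\eta/2$-neighborhood of the segment from $(i,0)$ to $(j,0)$. It misses the
first shadow if $i>1$, and the second if $j<r$. The curve $[1,r]$ crosses each
shadow once.

For $1\le\nu<d$ let $D_\nu$ be the disk bounded by $[i,j]$, where $(i,j)$ is
the pair chosen for $\nu$. Place these disks in distinct levels between $-\eps$
and $\eps$, subject to the following rule:
\begin{equation}\label{rule}
\text{those with $i>1$ lie below $D_{d-1}$, and the others lie above $D_{d-1}$.}
\end{equation}
We will specify the order further in part 3. Since $\eta$ is small, sliding
parallel to the $s_i$ moves the disks into pages, keeping their order. Let
$D_0$ be a small disk that meets $\alpha$ once. Twisting along $D_0$ only
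changes the framing.

\smallskip
\emph{Parts 1 and 2.} Up to units, the polynomials of Lemma \ref{twisting} are
$f_0=1$ and $f_\nu=t^{e_i}+t^{e_{i+1}}+\dots+t^{e_j}$. So $|f_\nu|^2$ has
degree $\nu$ and leading coefficient $1$. These $d$ polynomials form a
$\Z$-basis of the symmetric Laurent polynomials of degree less than $d$. By
Lemma \ref{rising}, $\deg\Dl_{K(\alpha)}<d$. So by \eqref{P} and Lemma
\ref{twisting} there are twisting numbers $n_0,\dots,n_{d-1}$, with
$n_{d-1}=-a_d$, for which $K=K(\alpha')$ has polynomial $\Dl$.

The arc $\alpha'$ is again rising of length $d$, so $g(K)=d$. To find its
shadows, carry $\beta_0$ up and $\beta_1$ down to the level of $D_{d-1}$. By
\eqref{rule}, neither is affected by the twists that it passes. The twists
along $[1,r]$ then make them cross $|a_d|$ times. If $\Dl$ is monic, $K$ is
fibered by Lemma \ref{rising}.

By Lemma \ref{hyp}, it remains only to estimate $\vol(K)$ for this knot.

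\smallskip
\emph{Part 3.} Tilt $\beta_0$ and $\beta_1$ slightly, so that $\psi$ increases
along all of $\alpha$. Shorten $\alpha$ at both ends, and close it by an arc
that runs beside $O$ from $\psi\approx\eps$ to $\psi\approx1-\eps$. We get a
knot $A$ such that $O\cup A$ is a closed $(r+1)$-braid with axis $Z$. The
complement of $O\cup A\cup Z$ fibers over the $\psi$-circle, and the fiber is a
sphere with $r+2$ punctures. We describe a closed path of pants decompositions.

If the $r$ points of $A$ in a page have distinct radii, the $r-1$ circles
$\rho=\text{const}$ between consecutive points form a pants decomposition. We
call it \emph{concentric} and use it for $\eps\le\psi\le1-\eps$. In this range
the radial order changes only while $\beta_1$ runs inward past the other $r-1$
points. Each time, the circle between the two points concerned is replaced by
one that meets it twice. This takes $r-1$ $A$-moves.

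For $|\psi|\le\eps$ the punctures made by $O,s_1,\dots,s_r$ lie on a ray.
Number them $0,1,\dots,r$, and extend the notation $[i,j]$ to $i=0$. The
concentric decomposition consists of the $[0,j]$ with $0<j<r$. Any
decomposition by curves $[i,j]$ is at most $r-1$ moves away from it, because an
outermost curve not enclosing $0$ can be exchanged for a curve enclosing $0$.

Consider the lattice paths from $(m,m+1)$ to $(1,r)$ whose steps lower the
first coordinate or raise the second by one. The $r-1$ points of such a path
give nested curves $[i,j]$, which form a pants decomposition. Pushing the path
across a unit square is an $A$-move. Let $\Pi$ be the path through $(m,r)$ and
$\Pi'$ the path through $(1,m+1)$. Sweeping from $\Pi$ to $\Pi'$ takes
$(m-1)(m'-1)$ moves, and every $[i,j]$ with $1\le i\le m<j$ occurs on the way.

In the range $|\psi|<\eps$ we go from the concentric decomposition to $\Pi$,
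sweep to $\Pi'$, and return to the concentric one. Place each $D_\nu$ in a page
in which its boundary belongs to the current decomposition. As $\Pi'$ contains
all $[1,j]$ with $j>m$, this can be done in accordance with \eqref{rule}. The
whole closed path has at most
\[
N_0=3(r-1)+(m-1)(m'-1)
\]
moves. Every curve is at some time replaced, since $\Pi$ has no concentric
curve. By Theorem \ref{pants}, deleting the curves gives a union $M_0$ of at
most $N_0$ $A$-regions. The deleted curves include $\partial D_\nu$ for
$\nu\ge1$.

The innermost concentric circle in the page $\psi=1/2$ bounds a disk $Q$
punctured by $O$ and by the closing arc of $A$. It is one of the pants along
which $M_0$ splits. Cutting along $Q$ has the effect of zipping these two
parallel strands together. So $M_0$ cut along $Q$ is the complement of the
graph $O\cup\alpha$, of $Z$, and of the deleted curves other than $\partial Q$,
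with open balls around the two vertices removed.

Equivalently, we may enlarge these two balls to a regular neighborhood $B$ of
$\alpha$, and delete a meridian $c\subset\partial B$ of $\alpha$. The ball $B$
meets $O$ in two trivial arcs. The curve $J\subset\operatorname{int}B$ is
parallel to a curve on $\partial B$ that meets $c$ twice, and $J$ bounds a disk
that meets each of the two arcs once. Thus $B\setminus(O\cup c\cup J)$ is one
$A$-region, in which the two pants adjacent to $J$ are glued to each other.
Inserting it, we obtain a hyperbolic link complement made of at most $N_0+1$
$A$-regions.

This link contains $O$, $J$, $c=\partial D_0$ and the other $\partial D_\nu$.
Hence the exterior of $K$ is a Dehn filling of its exterior, and
\[
\vol(K)\le2V_8N,\qquad N=N_0+1=mm'+2m+2m'-1 .
\]
Finally, $m'$ is $m$ or $m-1$. In the first case $d\ge m^2-m+2$, so
$d+5\sqrt d>m^2+4m-\frac12>N$. In the second case $d\ge(m-1)^2+2$, so
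$d+5\sqrt d>m^2+3m-2>N$.
\end{proof}

\section{Polynomials that force large volume}

\begin{theorem}\label{lower}
For all $d\ge1$ and $V\ge V_0$, the admissible polynomials of degree at most $d$
with $v(\Dl)\le V$ lie in an algebraic subset of $\C^d$ of dimension at most
$V/V_0-1$.
\end{theorem}

The behavior of the Alexander polynomial under twisting was used by Silver,
Stoimenow and Williams \cite{SSW} to bound twist numbers from below. Here we
must allow arbitrary Dehn fillings. These can produce arbitrarily large
exponents, which may then cancel. Evaluation at a root of unity removes this
difficulty.

\begin{lemma}\label{torsion}
Let $X$ be a compact 3-manifold with boundary tori $T_0,\dots,T_k$, and suppose
$H_1(X)$ has $b$ generators. Let $q$ be an odd prime and $\zeta=e^{2\pi i/q}$.
Then there is a set of at most $2q^{b+k+1}$ multilinear maps
\[
\Phi:(\Z^2)^{k'}\to\Z[\zeta,1/q],\qquad k'=k'(\Phi)\le k,
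\]
with the following property. If the exterior of a knot $K\subset S^3$ is
obtained from $X$ by filling $T_1,\dots,T_k$, then $\Dl_K(\zeta)$ is a value of
one of these maps. (For $k'=0$ such a map is a constant.)
\end{lemma}

\begin{proof}
We use the standard properties of Reidemeister torsion $\tau$ from \cite{Tu},
and write $\doteq$ for equality up to a factor $\pm\zeta^a$. Let $E$ be the
exterior of $K$, and let $\chi:H_1(E)\to\langle\zeta\rangle$ send the meridian
to $\zeta$. Its restriction to $X$ is onto, and there are at most $q^b$
possibilities for it. We have $\Dl_K(\zeta)\ne0$, since otherwise $q$ would
divide $\Dl_K(1)$. So the chain complex of $E$ twisted by $\chi$ is acyclic
over $\Q(\zeta)$, and by Milnor's theorem \cite{Mi},
$\tau(E)\doteq\Dl_K(\zeta)/(\zeta-1)$.

Call $T_i$, $i\ge1$, \emph{null} if $\chi$ is trivial on it. Let $X'$ be $X$
with only the null tori filled. If $T_i$ is not null, then $T_i$ and its
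filling solid torus are acyclic, with torsions $1$ and $(\zeta^{b_i}-1)^{-1}$,
where $0<b_i<q$. So $X'$ is acyclic, and
\begin{equation}\label{tau}
\Dl_K(\zeta)\doteq(\zeta-1)\,\tau(X')
\prod_{T_i\text{ not null}}(\zeta^{b_i}-1)^{-1}.
\end{equation}

Triangulate $X$ and collapse it, starting from $T_0$, to a 2-complex $Y$
containing $T_1,\dots,T_k$. Fix edge loops $\mu_i,\lambda_i$ generating
$\pi_1(T_i)$. Up to simple homotopy, $X'$ is $Y$ with one 2-cell and one 3-cell
added for each null torus. If the filling slope is $(x_i,y_i)$, we attach the
2-cell along $\mu_i^{x_i}\lambda_i^{y_i}$. Because $\chi$ is trivial on $T_i$,
we can choose lifts so that the twisted boundary of this 2-cell is
$x_i\mu_i+y_i\lambda_i$, and that of the 3-cell is the fundamental cycle of
$T_i$. Thus, for fixed $\chi|_X$, the slopes enter the chain complex only in
the columns of $\partial_2$ belonging to the new 2-cells, and they enter
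linearly.

Select one triangle in each null torus. The minor of $\partial_3$ on these
triangles is $\doteq1$. Select a maximal tree in $Y$, together with one more
edge that closes a loop on which $\chi\ne1$. The minor of $\partial_1$ on these
edges is $\doteq\zeta^{b_0}-1$, with $0<b_0<q$. Both selections depend only on
$\chi|_X$. Let $G$ be the minor of $\partial_2$ on the unselected 2-cells and
edges. By the determinant formula for torsion \cite[Theorem 2.2]{Tu},
\[
\tau(X')\doteq G/(\zeta^{b_0}-1).
\]
All new 2-cells are unselected. So $G$ is multilinear in the pairs $(x_i,y_i)$
of the null tori, with coefficients in $\Z[\zeta]$ that depend only on
$\chi|_X$.

Substitute this into \eqref{tau}. All denominators divide $q$ in $\Z[\zeta]$.
The resulting multilinear map is determined by $\chi|_X$, the factor
$\pm\zeta^a$, and the $b_i$ with $i\ge1$. This leaves at most
$q^b\cdot2q\cdot q^k$ possibilities.
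\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By parts 1 and 3 of Theorem \ref{JT}, the hyperbolic knot exteriors of volume
at most $V$ arise from finitely many manifolds, each by filling
$k\le V/V_0-1$ tori. Choose a prime $q>2d+1$. By Lemma \ref{torsion}, the
numbers $\Dl_K(\zeta)$ are values of finitely many multilinear maps, each with
$k'\le V/V_0-1$ arguments.

Regard $\Q(\zeta)$ as $\Q^{q-1}\subset\C^{q-1}$. Rescaling one argument of a
multilinear map only rescales its value. So the image lies in a closed
algebraic cone of dimension at most $k'+1$. Since $2d<q-1$, evaluation at
$\zeta$ embeds the space of symmetric rational Laurent polynomials of degree at
most $d$ linearly in $\Q^{q-1}$. After complexifying, the affine subspace
$\Dl(1)=1$ is a copy of $\C^d$ that misses the origin. It meets each line
through the origin at most once, and hence it meets each of our cones in a set
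of dimension at most $k'$.
\end{proof}

\begin{corollary}\label{generic}
For each $d\ge1$ there is a nonzero polynomial $F_d$ in $d$ variables such that
$v(\Dl)>V_0\,d$ whenever $F_d(a_1,\dots,a_d)\ne0$. There are also monic
polynomials of degree $d$ with $v(\Dl)>V_0(d-1)$. In particular, for $d\ge2$,
\[
V_0\,d<\sup_{\deg\Dl=d}v(\Dl)\le2V_8(d+5\sqrt d).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{lower} with $V=V_0d$, and for $d\ge2$ also with
$V=V_0(d-1)$. The set $\Z^d$ is Zariski dense in $\C^d$, and the monic
polynomials of degree $d$ are Zariski dense in the hyperplanes $a_d=\pm1$. The
upper bound is Theorem \ref{upper}.
\end{proof}

Question 3.1 of \cite{St} also asks for the least \emph{twist number}, that is,
the least number of twist regions in a diagram of a knot with given polynomial.
The upper bound obtained there is $4d-2$.

\begin{corollary}\label{twist}
Outside an algebraic hypersurface in $\C^d$, an admissible polynomial of degree
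$d$ is realized only by knots of twist number at least $d$.
\end{corollary}

\begin{proof}
Given a diagram with fewer than $d$ twist regions, encircle each region by a
crossing circle and remove full twists until at most two crossings are left in
it. Only finitely many links arise, and the original knot is recovered by
filling at most $d-1$ crossing circles. Now argue as for Theorem \ref{lower}.
\end{proof}

\begin{remark}
In degree one the limit is exact: $v(\Dl)\to V_8$ as $|a_1|\to\infty$. Indeed,
a hyperbolic manifold with at least two cusps has volume at least $V_8$
\cite{Ag2}. So for $V<V_8$ part 1 of Theorem \ref{JT} leaves only finitely many
knot exteriors, while the twist knots have volume less than $V_8$.
\end{remark}

\section{Polynomials with bounded coefficients}

For integers $d,H\ge1$ let $\mathcal A(d,H)$ be the set of admissible
polynomials of degree at most $d$ with $|a_1|,\dots,|a_d|\le H$. It has
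$(2H+1)^d$ elements. Put
\[
L=L(d,H)=\frac{d\,\log(2H)}{\log(2dH)},
\]
and note that $1\le L\le d$.

\begin{theorem}\label{height}
There are constants $c,C>0$ such that the following holds for all $d,H\ge1$.
\begin{enumerate}
\item Every $\Dl\in\mathcal A(d,H)$ has $v(\Dl)\le CL$.
\item The proportion of $\Dl\in\mathcal A(d,H)$ with $v(\Dl)\le cL$ is at most
$(2H)^{-d/2}$.
\end{enumerate}
\end{theorem}

The two parts parallel the bounds of Lupanov and Shannon in circuit complexity.
The count of triangulations in part 2 is of the kind used in \cite{BGLM}. For
part 1 we need a second construction, in which a monomial has bounded cost
whatever its exponent and coefficient. It does not control the genus.

\begin{lemma}\label{sparse}
There is a constant $C_0$ with the following property. Let
$\Dl=1+|1-t|^2\sum_{i=1}^kn_i|f_i|^2$, where $n_i\in\Z$ and the nonzero
polynomials $f_i\in\Z[t^{\pm1}]$ have $S\ge1$ monomials in total. Then
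$\Dl=\Dl_K$ for a knot with $u(K)\le1$ and $\vol(K)\le C_0S$.
\end{lemma}

\begin{proof}
In the plane, draw $O$ as a long rectangle, an arc $\alpha_0$ running just
above its upper side with both ends on $O$, and a row of disjoint disks
$D_1,\dots,D_k$ above $\alpha_0$. Frame $\alpha_0$ perpendicularly to the
plane. Then $O\cup J$ is an unlink, and $K(\alpha_0)$ is trivial.

Modify the arc from left to right. While it passes $D_i$, take the monomials
$yt^e$ of $f_i$ one after another. For each, first wind the arc around the
upper side of $O$ until its total number of turns around $O$ is $e$. Then wind
it $y$ times around the adjacent part of $\partial D_i$. After the last disk,
wind it around $O$ until the total number of turns is $0$. Call the result
$\alpha$.

If the disks are ignored, all windings cancel, and $\alpha$ is isotopic to
$\alpha_0$. Give it the corresponding framing, so that $\Dl_{K(\alpha)}=1$.
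With suitable orientations, the intersection polynomial of $\alpha$ with $D_i$
is $f_i$, up to a unit. By Lemma \ref{twisting}, twisting $n_i$ times along
each $D_i$ gives a knot $K=K(\alpha')$ with polynomial $\Dl$.

There are at most $2S+1$ windings. Each is produced, up to framing, by surgery
on a circle around three parallel strands of the original picture: the two
edges of the band, and a strand of $O$ or of some $\partial D_i$. One more
circle around the band corrects the framing. So the exterior of $K$ is a Dehn
filling of the exterior of a link that has a connected diagram with $O(S)$
crossings. This link exterior has a triangulation with $O(S)$ tetrahedra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
\emph{Part 1.} As $L\ge1$, we can disregard the polynomials of the unknot and
the trefoil. If $(2H+1)^2>d$, then $\log(2dH)\le5\log(2H)$. So $L\ge d/5$, and
Theorem \ref{upper} suffices.

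Otherwise let $s\ge1$ be the largest integer with $(2H+1)^{s}\le\sqrt d$. Then
$d<(2H)^{4s+4}$. Hence $\log(2dH)\le9s\log(2H)$, that is, $d/s\le9L$. By Lemmas
\ref{sparse} and \ref{hyp}, it is enough to write the polynomial $P$ of
\eqref{P} as $\sum n_i|f_i|^2$ with $O(d/s)$ monomials.

Let $P=\sum_jp_jt^j$ and $P_+=\sum_{j\ge1}p_jt^j$. For $j\ge1$ the number
$2p_j-p_{j-1}-p_{j+1}$ is the coefficient of $t^j$ in $\Dl$, so it has absolute
value at most $H$. Cut the coefficients of $P_+$ into $\lceil d/s\rceil$ blocks
of length $s$. In block $k\ge0$ write
\[
p_{ks+1+i}=y_k+z_k\,i+w_k(i)\qquad(0\le i<s),
\]
with $y_k=p_{ks+1}$ and $z_k=p_{ks+2}-p_{ks+1}$. The sequence $w_k$ starts with
$0,0$ and is determined by its second differences. So there are at most
$(2H+1)^s\le\sqrt d$ possible sequences $w_k$.

Let $Q_1,Q_2,\dots$ be the polynomials $\sum_{i<s}t^i$, $\sum_{i<s}i\,t^i$, and
the distinct polynomials $\sum_{i<s}w_k(i)t^i$. Collecting terms, we get
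$P_+=\sum_\nu Q_\nu R_\nu$, where each block contributes at most three
monomials to the $R_\nu$ altogether. The $Q_\nu$ have at most $s(\sqrt d+2)$
monomials in total, which is $O(d/s)$ because $s\le\log d$. The required
expression is
\[
P=p_0+P_++\bar P_+
=p_0\,|1|^2+\sum_\nu\bigl(|Q_\nu+\bar R_\nu|^2-|Q_\nu|^2-|R_\nu|^2\bigr).
\]

\smallskip
\emph{Part 2.} Let $c\le1/\kappa$ and $n=\lfloor\kappa cL\rfloor$, so that
$n\le d$. By part 2 of Theorem \ref{JT}, a hyperbolic knot exterior of volume
at most $cL$ is a filling of a manifold $X$ with at most $n$ tetrahedra. If
$n=0$ there is no such knot. Otherwise, counting face pairings, there are at
most $n(24n+1)^{4n}$ possibilities for $X$. Each has at most $2n$ boundary
tori, and $H_1(X)$ has at most $6n$ generators.

By Bertrand's postulate there are distinct primes $q$ and $\ell$ with
$2d+1<q<4d+2$ and $2H<\ell<8H$. For each $X$ and each choice of the unfilled
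torus, Lemma \ref{torsion} provides at most $2q^{8n+1}$ multilinear maps.
Reduce them modulo $\ell$, using $\Z[\zeta,1/q]/(\ell)=\Z[\zeta]/(\ell)$. Each
then takes at most $\ell^{4n}$ values, since its value depends only on its
arguments modulo $\ell$.

The powers $\zeta^{-d},\dots,\zeta^d$ are part of a $\Z$-basis of $\Z[\zeta]$,
and $\ell>2H$. So $\Dl\in\mathcal A(d,H)$ is determined by $\Dl(\zeta)$ modulo
$\ell$. The number of $\Dl\in\mathcal A(d,H)$ with $v(\Dl)\le cL$ is therefore
at most
\[
n(24n+1)^{4n}\cdot2n\cdot2q^{8n+1}\cdot\ell^{4n}
\le(2dH)^{C_1n}\le(2H)^{C_1\kappa cd},
\]
for an absolute constant $C_1$. Choose $c$ so that also $C_1\kappa c\le1/2$,
and divide by $(2H+1)^d$.
\end{proof}

\section{Questions and problems}\label{questions}

The constants $V_0$ and $2V_8$ in Corollary \ref{generic} differ by a factor of
about $7.2$, and we have not been able to close this gap.

\begin{question}
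Does $\frac1d\sup_{\deg\Dl=d}v(\Dl)$ converge, and is the limit $2V_8$?
\end{question}

There is some evidence for this value. As in Corollary \ref{twist}, a fully
augmented knot needs at least $d$ crossing circles for its twistings to realize
a Zariski dense set of polynomials of degree $d$. If the link comes from a
prime, twist reduced diagram, its volume is then at least $2V_8(d-1)$
\cite[Proposition 3.1]{FKP}.

Any improvement of Adams' bound on the volume of a manifold with $n$ cusps
would improve Theorem \ref{lower}. Counting cusps cannot give a constant above
$V_8$, however, since cyclic covers of the Whitehead link complement have $n$
cusps and volume $(n-1)V_8$ (see \cite{Ag2}).

\begin{question}
Does part 1 of Theorem \ref{height} remain true if the knots are required to
have genus $\deg\Dl$, for $\deg\Dl\ge1$?
\end{question}

By Theorem \ref{upper}, this is so when $H\ge d^{\,\delta}$ for a fixed
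$\delta>0$, with $C$ depending on $\delta$.

\section{Result summary}

Table \ref{summary} collects the bounds for degree $d\ge2$. The upper bounds
hold for all polynomials of the given class. The lower bounds hold for a
generic one, and in the third row for all but a proportion $(2H)^{-d/2}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
& upper bound in \cite{St} & upper bound here & lower bound here\\
\hline
volume & $10V_0(4d-3)$ & $2V_8(d+5\sqrt d)$ & $V_0\,d$\\
\hline
volume, $\Dl$ monic & $10V_0(4d-3)$ & $2V_8(d+5\sqrt d)$ & $V_0(d-1)$\\
\hline
volume, $|a_i|\le H$ & $10V_0(4d-3)$ & $C\,\frac{d\log(2H)}{\log(2dH)}$ &
$c\,\frac{d\log(2H)}{\log(2dH)}$\\
\hline
twist number & $4d-2$ & -- & $d$\\
\hline
\end{tabular}
\caption{The least volume and twist number needed to realize an Alexander
polynomial of degree $d$.}\label{summary}
\end{table}

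\end{document}
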